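\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\pt}{\partial}
\newcommand{\gd}{\nabla}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Embeddedness of Steklov maximizers]{Embeddedness of Steklov maximizers\\ with many boundary components}
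\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Free boundary minimal surfaces, Steklov eigenvalues, global cell function, stream function}
\subjclass{53A10, 58J50, 49Q20, 35B27}

\begin{abstract}
We prove a regularity theorem for branched free boundary minimal surfaces that lie close to the boundary of the unit ball. Suppose such surfaces converge as varifolds, with multiplicity one and without loss of genus, to a closed embedded surface $M$ in the sphere. Then they are eventually embedded, and their radial projections are $C^1$-small graphs over perforated copies of $M$. This answers a question of Karpukhin and Stern: maximizers of the first Steklov eigenvalue with many boundary components are embedded whenever their limit is. The result applies in particular to the projective plane, the torus and the Klein bottle. We also give a negative answer to their question of whether the maximizers of genus two cover those of genus zero with half as many boundary components. The proof uses two globally defined potentials. A cell function controls the holes, and a stream function maps them to parallel slits.
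\end{abstract}

\maketitle

\section{Introduction}

Fraser and Schoen \cite{FS} showed that a metric maximizing the length-normalized first Steklov eigenvalue of a surface comes from a branched free boundary minimal immersion into a Euclidean ball. By work of Girouard--Lagac\'e \cite{GL} and Karpukhin--Stern \cite{KS}, this problem homogenizes when the genus is fixed and the number of boundary components grows. The minimal surfaces are pushed against the boundary sphere. They converge to a closed minimal surface in that sphere which maximizes the first Laplace eigenvalue.

Karpukhin and Stern asked whether the free boundary surfaces are eventually embedded when the limit is embedded \cite[Open Question 3]{KS}. For minimal surfaces converging in the interior of a manifold, this would follow from Allard's theorem. Here that theorem does not apply, because the surfaces meet the sphere at a right angle while their limit lies inside it. As noted in \cite{KS}, the analogous statement for stationary varifolds is false: regular polygons inscribed in a circle converge to the circle with multiplicity one.

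In this paper we answer the question affirmatively. The answer follows from a regularity theorem that makes no use of maximality. Our preliminary estimates use an idea of Huang and Venkatraman \cite{HV}. They describe the difference between the boundary measure of a perforated manifold and its background density by one \emph{global cell function}, in place of a separate corrector for each hole. This suits our problem, in which nothing is known in advance about the shapes of the holes or the distances between them.

\subsection{Setup and main results}
Let $n\ge2$, and let $\B^{n+1}$ be the closed unit ball with boundary $\Sp^n$. Let $N$ be a compact connected surface with nonempty boundary and a conformal structure. It need not be orientable. A \emph{branched free boundary minimal immersion} is a smooth, nonconstant, weakly conformal map $u:N\to\B^{n+1}$ with $u(\pt N)\subset\Sp^n$ that satisfies, in the induced metric,
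\begin{equation}\label{e.fb}
\Delta u=0\ \text{ in }N,\qquad \pt_\nu u=u\ \text{ on }\pt N.
\end{equation}
We write $\widehat N$ for the closed surface obtained by attaching a disk to each component of $\pt N$.

Let $\Sigma_1(N)$ be the supremum of $\sigma_1|\pt N|$ over all metrics on $N$, where $\sigma_1$ is the first nonzero Steklov eigenvalue. A \emph{maximizer} is a map $u$ as above whose induced metric has $\sigma_1=1$ and $|\pt N|=\Sigma_1(N)$. For a closed surface $M$, let $\Lambda_1(M)$ be the supremum of $\lambda_1|M|$, where $\lambda_1$ is the first nonzero Laplace eigenvalue. Let $M^{(k)}$ denote $M$ with $k$ disks removed. The following is known.

\begin{theorem}[\cite{GL,KS}]\label{t.KS}
We have $\Sigma_1(M^{(k)})<\Lambda_1(M)$ and $\Sigma_1(M^{(k)})\to\Lambda_1(M)$ as $k\to\infty$. For a suitable $n=n(M)$, every sequence of maximizers $u_k:M^{(k)}\to\B^{n+1}$ with $k\to\infty$ has a subsequence that converges as varifolds to a branched minimal immersion $M\to\Sp^n$ of area $\frac12\Lambda_1(M)$.
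\end{theorem}

Our main result turns varifold convergence into graphical convergence.

\begin{theorem}[Regularity near the boundary sphere]\label{t.main}
Let $M\subset\Sp^n$ be a smooth, closed, connected, embedded surface. Let $u_k:N_k\to\B^{n+1}$ be branched free boundary minimal immersions that converge as varifolds to $M$ with multiplicity one. Assume that the Euler characteristics satisfy
\begin{equation}\label{e.top}
\chi(\widehat N_k)\ge\chi(M).
\end{equation}
Then the following hold for all large $k$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $u_k$ is a smooth embedding.
\item There is a set $M_k\subset M$, the complement of finitely many open disks with disjoint closures, such that
\[
u_k(N_k)=\bigl\{h_k(y)\,(y+\xi_k(y)) : y\in M_k\bigr\}.
\]
Here $h_k$ is a positive function and $\xi_k$ is a section of the normal bundle of $M$ in $\Sp^n$. Both are continuous on $M_k$ and smooth in its interior, and
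\[
\sup\bigl(|h_k-1|+|\xi_k|+|\gd\xi_k|\bigr)\longrightarrow0 .
\]
\item Let $\Gamma$ be a component of $\pt N_k$, and let $y\in M$ be the point nearest to some point of $u_k(\Gamma)$. Then the orthogonal projection of $u_k/\ip{u_k}{y}$ onto $T_yM$ maps $\Gamma$ bijectively onto a convex curve with nowhere vanishing curvature.
\end{enumerate}
\end{theorem}

Maximizers satisfy \eqref{e.top} with equality, and so we obtain the answer to the question above.

\begin{corollary}\label{c.main}
If the limit $M\to\Sp^n$ in Theorem \ref{t.KS} is an embedding, then the maximizers converging to it are embeddings for all large $k$. If $\Lambda_1(M)<16\pi$, then there is $k_0$ such that every maximizer on $M^{(k)}$ with $k\ge k_0$ is an embedding. This applies to the projective plane, the torus and the Klein bottle.
\end{corollary}

In genus two the limit is a branched double cover of $\Sp^2$. Write $\Sigma_1(\gamma,k)$ for the supremum on the orientable surface of genus $\gamma$ with $k$ boundary components. Let $\Omega_k\subset\B^3$ be a maximizer of genus zero with $k$ boundary components. Karpukhin and Stern asked whether, for all large $k$, the maximizers of genus two with $2k$ boundary components are branched covers of $\Omega_k$ \cite[Open Question 6(3)]{KS}. The same tools show that the answer is no.

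\begin{theorem}\label{t.two}
For all large $k$,
\begin{equation}\label{e.two}
\Sigma_1(2,2k)\ge2\,\Sigma_1(0,k+3).
\end{equation}
For infinitely many $k$, no maximizer of genus two with $2k$ boundary components is a branched cover of $\Omega_k$.
\end{theorem}

\begin{remark}
The functions $h_k$ cannot converge in $C^1$, since the surfaces meet $\Sp^n$ orthogonally. Part (ii) says that the radial direction is the only one in which $C^1$ convergence fails. Multiplicity one is necessary: the double cover of $\Omega_k$ branched over two of its holes has genus zero and converges to $\Sp^2$ with multiplicity two. We do not know whether \eqref{e.top} can be dropped.
\end{remark}

\begin{remark}
Maximizers are known to exist on all orientable surfaces of genus zero and one \cite{FS,KKMS}. We do not address existence on other surfaces. Corollary \ref{c.main} and Theorem \ref{t.two} apply to every maximizer that exists.
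\end{remark}

\subsection{Roadmap of the proof}

\subsubsection{The global cell function}
The cell function of \cite{HV} is the potential of the discrepancy between a background density and the boundary measure. On a free boundary minimal surface the background density is $2$, and the potential is explicit:
\begin{equation}\label{e.cell}
\Phi:=\tfrac12(|u|^2-1),\qquad \dd\mu:=2\dd V-\dd s|_{\pt N},\qquad
\int_N\gd\Phi\cdot\gd\eta\dd V+\int_N\eta\dd\mu=0 .
\end{equation}
Varifold convergence forces $\gd\Phi\to0$ in $L^2$. It follows that the boundary measure becomes diffuse and that every hole is short. The same identity gives a uniform Sobolev inequality, from which we derive a compactness theorem for functions on $N_k$.

\subsubsection{The global stream function}
Let $\psi$ be a coordinate function of $u$ that is positive near a given point. Since $u$ and $\psi$ satisfy the same boundary condition, the current $\psi\,du-u\,d\psi$ is divergence free and has no flux through any hole. Every hole is therefore neutral, as in \cite{HV}, and we look for one potential for all the holes together. Assumption \eqref{e.top} shows that there is a single-valued $v$ with
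\[
dv=\psi^2*dw,\qquad w:=u/\psi,
\]
on a region of fixed size, however many holes that region contains. The function $v$ is constant on the boundary of each hole.

\subsubsection{Slit maps}
For a vector $b$, the map $\ip bw+i\ip bv$ preserves orientation and sends the holes to horizontal slits. Slits have no area and do not contribute to the degree. Uniform convergence to a diffeomorphism therefore implies that this map is injective away from the holes. If two points had the same image under $u$, we could choose $b$ so that they also had the same value of $\ip bv$, and this would contradict injectivity.

\subsection{Literature review}
In genus zero, Fraser and Schoen \cite[Proposition 8.1]{FS} proved that maximizers are embedded and star-shaped. Their proof uses Courant's nodal theorem and the Jordan curve theorem, and it depends on the surface being planar. See \cite{MZ} for related results on radial projections in genus zero. Karpukhin and Stern \cite{KS} remark that a similar nodal argument excludes branch points for linearly full maximizers on the projective plane, the torus and the Klein bottle. They also observe that an embedded limit rules out points of density greater than two. This leaves double points, which are the main difficulty.

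The Li--Yau type inequality of Volkmann \cite{Vo} gives embeddedness when the area is below $2\pi$. The surfaces considered here have limiting area at least $4\pi$. Embedded examples of every orientable topological type were constructed in \cite{KKMS} by maximizing among symmetric metrics. Numerical studies of the Steklov problem in genus one and genus zero appear in \cite{CO1} and \cite{CO2}.

Several of our ingredients have earlier sources. The identity \eqref{e.cell} is elementary, and its case $\eta=1$ is the familiar relation $|\pt N|=2|N|$. From \cite{HV} we take the view of $\Phi$ as a global cell function. Their estimates assume round, well-separated holes and are not used here. Dividing by a positive solution and passing to a stream function is a standard device in two dimensions; see \cite{KSW}. The link between the injectivity of a planar map and that of the complex functions built from its linear combinations is due to Alessandrini and Nesi \cite{AN}, in the tradition of the Rad\'o--Kneser--Choquet theorem. Our compactness theorem is in the spirit of Menne's work on functions on varifolds \cite{Me}.

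\subsection{Organization of the paper}
Section \ref{s.prelim} fixes notation and states the results that we quote. Section \ref{s.cell} derives the consequences of the cell function. Section \ref{s.stream} constructs the stream function and studies the slit maps. Theorem \ref{t.main} and Corollary \ref{c.main} are proved in Section \ref{s.emb}, and Theorem \ref{t.two} in Section \ref{s.two}.

\section{Preliminaries}\label{s.prelim}

\subsection{Notation and assumptions}
\begin{enumerate}
\item On $N$, the symbols $\dd V$, $\dd s$, $\gd$, $\Delta$ and the outer conormal $\nu$ refer to the metric induced by $u$. Gradients are regarded as vectors in $\R^{n+1}$, and $\norm{\eta}_{H^1}^2=\int_N(\eta^2+|\gd\eta|^2)\dd V$. We write $D_r(p)$ for intrinsic balls and $d_k$ for the intrinsic distance on $N_k$.

\item The Hopf lemma, applied to $|u|^2$, shows that there are no branch points on $\pt N$. There are finitely many in the interior.

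\item In Sections \ref{s.cell}--\ref{s.emb} we assume varifold convergence to $M$ with multiplicity one. This means that
\[
\int_{N_k}F(u_k,T_k)\dd V\longrightarrow\int_MF(y,T_yM)\dd\Ha^2
\]
for every continuous function $F$ of a point and a $2$-plane, where $T_k$ is the tangent plane of $u_k$. In particular, if $F(y,T_yM)=0$ for all $y\in M$, then $\norm{F(u_k,T_k)}_{L^2(N_k)}\to0$. Assumption \eqref{e.top} is first used in Section \ref{s.stream}.

\item Let $\pi$ be the nearest point projection onto $M$. We define it on a tubular neighborhood in $\R^{n+1}$ on which $|d\pi|\le2$. Since $M\subset\Sp^n$,
\begin{equation}\label{e.perp}
z\perp T_{\pi(z)}M\quad\text{for every $z$ in this neighborhood.}
\end{equation}
We set $f_k:=\pi\circ u_k$. This is defined for large $k$ by Theorem \ref{t.cell}(a) below. We write $d_M$ for the distance in $M$ and $B_r(x)$ for its balls.

\item Let $\ell_k$ be the largest length of a component of $\pt N_k$. For each component $\Gamma$ we fix a point $q_\Gamma\in\Gamma$, and we regard the disk attached to $\Gamma$ as the cone over $\Gamma$. A vector-valued function $g$ on $\Gamma$ extends to this \emph{cap} by
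\[
\hat g(t,p)=(1-t)g(q_\Gamma)+tg(p),\qquad 0\le t\le1,\quad p\in\Gamma .
\]
This defines $\hat u_k$ and $\hat f_k:=\pi\circ\hat u_k$ on $\widehat N_k$. The image of each cap under $\hat u_k$ has diameter at most $\ell_k$. The caps have total area at most $\ell_k|\pt N_k|$.
\end{enumerate}

\subsection{Quoted results}
\begin{enumerate}[label=(F\arabic*)]
\item\label{F.MS} (Michael--Simon \cite{MS}; see also \cite{HS}.) Every compactly supported Lipschitz function $\eta$ on an immersed minimal surface without boundary in $\R^{n+1}$ satisfies $\norm{\eta}_{L^2}\le C\norm{\gd\eta}_{L^1}$, with $C$ depending only on $n$.

\item\label{F.All} (Allard \cite{Al}.) A limit of integral varifolds with uniformly bounded mass and first variation is an integral varifold.

\item\label{F.Wh} (White \cite{Wh}.) Let $V_k\to V$ be integral varifolds as in \ref{F.All}, and let $[V_k]$ and $[V]$ be the associated flat chains mod $2$. If the boundaries $\pt[V_k]$ converge, then $[V_k]\to[V]$.

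\item\label{F.HW} (Hartman--Wintner \cite{HW}.) Let $g$ be a real $C^2$ function near $0\in\C$ with $|\Delta g|\le C|\gd g|$. If $g$ is not constant near $0$, then $\pt_zg=\frac m2cz^{m-1}+o(|z|^{m-1})$ for some integer $m\ge1$ and some $c\neq0$.

\item\label{F.NS} (Nayatani--Shoda \cite{NS}.) In genus two, $\Lambda_1=16\pi$. Let $X\to\Sp^2$ be the double cover branched over the vertices of a regular octahedron, with the pulled-back metric. Then $\Delta+2$ has index one and nullity three on $X$. That is, the eigenfunctions with eigenvalue at most $2$ span the same space as the constants and the three coordinate functions.
\end{enumerate}

\section{Estimates from the global cell function}\label{s.cell}

By \eqref{e.fb}, the function $\Phi=\frac12(|u|^2-1)$ satisfies
\[
\Delta\Phi=2\ \text{ and }\ |\gd\Phi|\le1\ \text{ in }N,\qquad \Phi=0\ \text{ and }\ \pt_\nu\Phi=1\ \text{ on }\pt N .
\]
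This gives \eqref{e.cell}. Taking $\eta=1$ and $\eta=\Phi$ there, we find
\begin{equation}\label{e.energy}
|\pt N|=2|N|,\qquad\int_N|\gd\Phi|^2\dd V=\int_N(1-|u|^2)\dd V .
\end{equation}
The purpose of this section is to prove the following theorem.

\begin{theorem}\label{t.cell}
Suppose that $u_k$ converges to $M$ with multiplicity one.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\norm{\gd\Phi_k}_{L^2}\to0$, $\sup\dist(u_k,M)\to0$ and $\ell_k\to0$. The measures $(u_k)_\#\dd s$ converge weakly to $2\Ha^2|_M$.

\item If $\norm{\eta_k}_{H^1(N_k)}$ is bounded, then there is $\eta\in H^1(M)$ such that, along a subsequence,
\begin{align}
\int_{N_k}F(f_k,\eta_k)\dd V&\longrightarrow\int_MF(y,\eta(y))\dd\Ha^2,\label{e.strong}\\
\int_{N_k}\ip{\gd\eta_k}{Y\circ f_k}\dd V&\longrightarrow\int_M\ip{\gd\eta}{Y}\dd\Ha^2 .\label{e.weak}
\end{align}
Here $F$ is any continuous function with $|F(y,t)|\le C(1+t^2)$, and $Y$ is any smooth vector field tangent to $M$. If in addition $|\gd\eta_k|\le L$, then $\eta$ is $L$-Lipschitz and $\sup|\eta_k-\eta\circ f_k|\to0$.

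\item Uniformly in $p,q\in N_k$, we have $d_k(p,q)\le d_M(f_k(p),f_k(q))+o(1)$.

\item For large $k$, the map $\hat f_k:\widehat N_k\to M$ has degree one mod $2$.
\end{enumerate}
\end{theorem}

\subsection{Three uniform inequalities}

\begin{lemma}\label{l.ineq}
There is $C=C(n)$ such that every branched free boundary minimal immersion satisfies
\begin{gather}
\norm{\eta}_{L^4}\le C\norm{\eta}_{H^1},\qquad
\Bigl|\int_N\eta^2\dd\mu\Bigr|\le C\norm{\gd\Phi}_{L^2}^{1/2}\norm{\eta}_{H^1}^2,\label{e.L4}\\
|D_r(p)|\ge r^2/C\qquad\text{for all }p\in N\text{ and }0<r\le1 .\label{e.area}
\end{gather}
\end{lemma}

\begin{proof}
Let $\eta$ be Lipschitz. We apply \ref{F.MS} after cutting $\eta$ off near the branch points and near $\pt N$. In the limit this gives $\norm{\eta}_{L^2}\le C(\int_N|\gd\eta|\dd V+\int_{\pt N}|\eta|\dd s)$. Testing \eqref{e.cell} with $|\eta|$ shows that $\int_{\pt N}|\eta|\dd s\le\int_N(2|\eta|+|\gd\eta|)\dd V$. Hence, for some $C_0\ge1$,
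\begin{equation}\label{e.sob}
\norm{\eta}_{L^2}\le C_0\int_N(|\gd\eta|+|\eta|)\dd V .
\end{equation}
Applying this to $\eta^2$ proves the first inequality in \eqref{e.L4}. For the second, \eqref{e.cell} gives
\[
\Bigl|\int_N\eta^2\dd\mu\Bigr|\le2\norm{\gd\Phi}_{L^4}\norm{\eta}_{L^4}\norm{\gd\eta}_{L^2},
\]
and $\norm{\gd\Phi}_{L^4}\le\norm{\gd\Phi}_{L^2}^{1/2}$ because $|\gd\Phi|\le1$. Both inequalities extend to $H^1$ by density.

Let $A(r)=|D_r(p)|$, which is positive and nondecreasing. Applying \eqref{e.sob} to cutoffs of the distance from $p$ gives $A^{1/2}\le C_0(A'+A)$ for almost every $r$. As long as $A^{1/2}\le1/(2C_0)$, this implies $(A^{1/2})'\ge1/(4C_0)$. Thus $A(r)^{1/2}\ge r/(4C_0)$ for $r\le1$.
\end{proof}

\subsection{The size of the holes}

\begin{proof}[Proof of Theorem \ref{t.cell}(a)]
The first limit follows from \eqref{e.energy} and varifold convergence. Suppose that $\dist(u_k(p_k),M)\ge2r$ along a subsequence, for some $0<r\le1$. By \eqref{e.area}, an area of at least $r^2/C$ stays at distance at least $r$ from $M$. This contradicts varifold convergence, so the second limit holds.

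For a smooth function $\zeta$ on the ball, \eqref{e.cell} gives
\[
\Bigl|\int\zeta(u_k)\dd\mu_k\Bigr|\le\norm{\gd\zeta}_{L^\infty}|N_k|^{1/2}\norm{\gd\Phi_k}_{L^2}\longrightarrow0 .
\]
Hence $(u_k)_\#\dd s\to2\Ha^2|_M$.

Finally, suppose that $\ell_k\ge\delta>0$ along a subsequence. Choose points $q_k$ on the longest components, and assume that $u_k(q_k)\to x$. For $r<\delta$, an arc of length $r$ starting at $q_k$ is eventually mapped into the closed Euclidean ball of radius $2r$ about $x$. The limit measure gives that ball a mass of at least $r$. For small $r$ this is impossible, since the mass is $O(r^2)$.
\end{proof}

\subsection{Compactness of functions}

\begin{proof}[Proof of Theorem \ref{t.cell}(b)]
To prove \eqref{e.strong} and \eqref{e.weak}, we may assume by approximation that $\eta_k$ is smooth. By \eqref{e.L4}, the sequence is bounded in $L^4$. Along a subsequence, the measures $(f_k,\eta_k)_\#\dd V$ on $M\times\R$ therefore converge to a measure $\dd\Ha^2(y)\otimes\vartheta_y$, where each $\vartheta_y$ is a probability measure. The convergence also holds against test functions of quadratic growth. We claim that almost every $\vartheta_y$ is a Dirac mass.

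Fix rational numbers $a<b$. By the coarea formula and Sard's theorem, there are regular values $t_k\in(a,b)$ of $\eta_k$ and of $\eta_k|_{\pt N_k}$ whose level sets have bounded length. The restrictions of $u_k$ to $\{\eta_k>t_k\}$ define integral varifolds. Their first variations are bounded by these lengths plus $|\pt N_k|$. By \ref{F.All}, a subsequence converges to an integral varifold. This limit is dominated by $M$, so it is $M$ with a multiplicity $\theta(y)\in\{0,1\}$.

Since $\{\eta_k>b\}\subset\{\eta_k>t_k\}\subset\{\eta_k>a\}$, for almost every $y$ we have
\[
\theta(y)=0\ \Longrightarrow\ \vartheta_y((b,\infty))=0,\qquad
\theta(y)=1\ \Longrightarrow\ \vartheta_y((-\infty,a))=0 .
\]
So for almost every $y$ and all rational $a<b$, one of these two half-lines has $\vartheta_y$-measure zero. This means that $\vartheta_y=\delta_{\eta(y)}$ for some $\eta\in L^2(M)$, which proves \eqref{e.strong}.

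By \eqref{e.perp}, the field $Y\circ\pi$ is orthogonal to the position vector. On $\pt N_k$ the position vector is the conormal. The divergence theorem on the minimal surface therefore has no boundary term:
\[
\int_{N_k}\ip{\gd\eta_k}{Y\circ f_k}\dd V=-\int_{N_k}\eta_k\dv_{T_k}(Y\circ\pi)\dd V .
\]
Varifold convergence gives $\dv_{T_k}(Y\circ\pi)-(\dv_MY)\circ f_k\to0$ in $L^2$. So the right side tends to $-\int_M\eta\dv_MY$. The limit of the left side is at most $C\norm{Y}_{L^2(M)}$ in absolute value. Hence $\eta\in H^1(M)$, and \eqref{e.weak} holds.

If $|\gd\eta_k|\le L$, then \eqref{e.weak} gives $|\int_M\ip{\gd\eta}Y|\le L\norm{Y}_{L^1(M)}$. So $\eta$ is $L$-Lipschitz. The functions $\eta_k-\eta\circ f_k$ are $3L$-Lipschitz for $d_k$, and they tend to zero in $L^2$ by \eqref{e.strong}. By \eqref{e.area}, they tend to zero uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.cell}(c)]
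Take any $p_k,q_k\in N_k$, and apply (b) to the $1$-Lipschitz functions $\eta_k=\min\{d_k(p_k,\cdot),\,1+\diam M\}$. Along a subsequence,
\[
\eta_k(q_k)=\eta_k(q_k)-\eta_k(p_k)\le d_M(f_k(p_k),f_k(q_k))+o(1).
\]
The right side is eventually less than $1+\diam M$, so the left side equals $d_k(p_k,q_k)$. The points were arbitrary and the argument applies to every subsequence. The estimate is therefore uniform.
\end{proof}

\subsection{The degree}

\begin{proof}[Proof of Theorem \ref{t.cell}(d)]
Let $V_k$ be the varifold of $u_k$. Its first variation is bounded by $|\pt N_k|$, and $[V_k]=(u_k)_\#[N_k]$ mod $2$. The boundary of this chain also bounds the caps, whose total area tends to zero by (a). Thus $\pt[V_k]\to0$, and \ref{F.Wh} gives $[V_k]\to[M]$. Adding the caps, we obtain $(\hat u_k)_\#[\widehat N_k]\to[M]$. Now push forward by a Lipschitz extension of $\pi$ to $\R^{n+1}$. This gives $\deg_2(\hat f_k)\,[M]\to[M]$, so $\deg_2(\hat f_k)=1$ for large $k$.
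\end{proof}

\section{A global stream function}\label{s.stream}

From now until the end of Section \ref{s.emb}, we also assume \eqref{e.top}. Fix points $x_k\to x$ in $M$. Choose $0<\rho<1/16$ so that $B_{8\rho}(x)$ is a disk, and orient this disk. We abbreviate $B_r=B_r(x)$ and set
\[
\psi_k:=\ip{x_k}{u_k},\qquad w_k:=\frac{u_k}{\psi_k},\qquad \psi(y):=\ip xy,\qquad w(y):=\frac y{\psi(y)} .
\]
For large $k$ we have $\psi_k\ge\frac12$ on $f_k^{-1}(B_{8\rho})$. The differential of $w|_M$ at $x$ is the inclusion of $T_xM$ in $\R^{n+1}$.

\subsection{Construction and convergence}

\begin{lemma}\label{l.stream}
For large $k$ there is a connected, oriented, relatively open set $W_k\subset N_k$ with
\[
f_k^{-1}(B_{2\rho})\subset W_k\subset f_k^{-1}(B_{8\rho})
\]
and the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a smooth map $v_k:W_k\to\R^{n+1}$ with $dv_k=\psi_k^2*dw_k$. It is constant on each component of $\pt N_k$ contained in $W_k$.
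\item With the orientation induced by $W_k$, the map $\hat f_k:\hat f_k^{-1}(B_\rho)\to B_\rho$ has degree $+1$.
\item Along a subsequence, $v_k-v\circ f_k\to0$ uniformly on $f_k^{-1}(B_{\rho/2})$. Here $v$ is smooth on $B_{\rho/2}$ and satisfies $dv=\psi^2*dw$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $p_k\in N_k$ with $u_k(p_k)\to x$. Let $W_k$ be the component of $f_k^{-1}(B_{8\rho})$ containing $p_k$. By Theorem \ref{t.cell}(c), every point of $f_k^{-1}(B_{2\rho})$ is joined to $p_k$ by a path of length less than $3\rho$. Since $f_k$ is $2$-Lipschitz, this path lies in $W_k$.

\smallskip\noindent\emph{Proof of (a).}
By Theorem \ref{t.cell}(d) and Poincar\'e duality, $\hat f_k$ induces a surjection $H_1(\widehat N_k;\Z_2)\to H_1(M;\Z_2)$. These spaces have dimensions $2-\chi(\widehat N_k)$ and $2-\chi(M)$. By \eqref{e.top}, the surjection is an isomorphism. Every loop in $W_k$ is mapped into a disk, so it is null-homologous mod $2$ in $\widehat N_k$. It follows that $W_k$ is orientable. It also follows that every simple closed curve in the interior of $W_k$ separates $\widehat N_k$.

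Fix an orientation of $W_k$ and consider
\[
\omega_k:=*(\psi_k\,du_k-u_k\,d\psi_k)=\psi_k^2*dw_k .
\]
This form is smooth across branch points, because $*$ is conformally invariant on $1$-forms. It is closed, because $u_k$ and $\psi_k$ are harmonic. By \eqref{e.fb},
\begin{equation}\label{e.neutral}
\psi_k\,\pt_\nu u_k-u_k\,\pt_\nu\psi_k=0\quad\text{on all of }\pt N_k .
\end{equation}
Let $\gamma$ be a smooth simple closed curve in the interior of $W_k$. It bounds a region $R\subset\widehat N_k$, which need not lie in $W_k$. The functions $u_k$ and $\psi_k$ are defined on all of $N_k$, so we may apply Green's identity on $R\cap N_k$. Together with \eqref{e.neutral}, it gives $\int_\gamma\omega_k=0$.

Simple closed curves generate $H_1(W_k;\Z)$. Hence $\omega_k=dv_k$ for some $v_k$, which we normalize by $v_k(p_k)=0$. By \eqref{e.neutral}, the tangential derivative of $v_k$ vanishes along $\pt N_k$.

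\smallskip\noindent\emph{Proof of (b).}
Since $\ell_k\to0$, every cap that meets $\hat f_k^{-1}(B_\rho)$ is attached along a curve in $W_k$. So $\hat f_k^{-1}(B_\rho)$ inherits an orientation, and $\hat f_k$ has an integer degree $e_k$ over $B_\rho$. This degree is odd by Theorem \ref{t.cell}(d).

Let $J_k$ be the signed Jacobian of $f_k$. Varifold convergence gives $|J_k|-1\to0$ in $L^2$. The caps have total area $o(1)$. Therefore
\[
\int_{f_k^{-1}(B_\rho)}J_k\dd V=e_k|B_\rho|+o(1),\qquad\int_{f_k^{-1}(B_\rho)}|J_k|\dd V=|B_\rho|+o(1).
\]
Thus $e_k=\pm1$ for large $k$. Reversing the orientation of $W_k$ and the sign of $v_k$ if necessary, we have $e_k=1$.

\smallskip\noindent\emph{Proof of (c).}
The last display shows that the area of $\{J_k\le0\}\cap f_k^{-1}(B_\rho)$ tends to zero. Over $B_\rho$, the \emph{oriented} tangent planes of $u_k$ therefore approach those of $M$ in measure. Let $\mathcal J$ denote rotation by a right angle in an oriented tangent plane. The fields $\gd v_k=\psi_k^2\mathcal J\gd w_k$ are uniformly bounded, and so
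\begin{equation}\label{e.gradv}
\gd v_k-(\psi^2\mathcal J\gd w)\circ f_k\longrightarrow0\quad\text{in }L^2\bigl(f_k^{-1}(B_\rho)\bigr).
\end{equation}
Integrating along the paths from $p_k$ found above, we see that $v_k$ is uniformly bounded on $f_k^{-1}(B_{2\rho})$.

Take $\zeta\in C_c^\infty(B_\rho)$ with $\zeta=1$ on $B_{\rho/2}$. Apply Theorem \ref{t.cell}(b) to the components of $(\zeta\circ f_k)v_k$, extended by zero. These are bounded and have bounded gradients, so we obtain a uniform limit $v$. By \eqref{e.weak} and \eqref{e.gradv}, we have $\gd v=\psi^2\mathcal J\gd w$ in $B_{\rho/2}$. In particular $v$ is smooth there.
\end{proof}

\subsection{Injectivity of the slit maps}
We work along the subsequence of Lemma \ref{l.stream}(c), or along any further subsequence. Let $b_k\to b$ in $\R^{n+1}$, where $b$ is not orthogonal to $T_xM$. Define
\[
g_k:=\ip{b_k}{w_k},\qquad G_k:=g_k+i\ip{b_k}{v_k}:W_k\to\C .
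\]
For an open set $Z\subset M$, let $E_k(Z)$ be the set obtained from $f_k^{-1}(Z)$ by deleting the components of $\pt N_k$ that it does not contain entirely. Since $\ell_k\to0$, a sequence of points with $f_k(q_k)\to x\in Z$ eventually lies in $E_k(Z)$.

\begin{lemma}\label{l.slit}
There is an open neighborhood $Z$ of $x$ such that the following hold on $E_k=E_k(Z)$ for large $k$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The function $g_k$ has no critical point in $E_k\setminus\pt N_k$.
\item On each component $\Gamma\subset E_k$ of $\pt N_k$, the function $g_k|_\Gamma$ has exactly two critical points. Both are nondegenerate.
\item If $p\ne q$ in $E_k$ and $G_k(p)=G_k(q)$, then $p$ and $q$ lie on the same component of $\pt N_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: local form.}
The function $g_k$ satisfies $\dv(\psi_k^2\gd g_k)=0$ in $W_k$ and $\pt_\nu g_k=0$ on $\pt N_k$. For large $k$ it is not constant on any open set. Indeed, otherwise a harmonic function $\ip{b_k}{u_k}-t\psi_k$ would vanish on all of $N_k$. This is impossible because $\ip bw$ is not constant on $M$ near $x$.

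Let $z$ be an oriented conformal coordinate centered at $q\in W_k$. If $q\in\pt N_k$, we take the chart to be an upper half-disk. The even reflection of $g_k$ is then $C^2$, by the Neumann condition. In both cases \ref{F.HW} applies. Since $\pt_z\operatorname{Im}G_k=-i\psi_k^2\,\pt_zg_k$, we obtain $m=m(q)\ge1$ and $c\ne0$ such that
\begin{equation}\label{e.local}
t^{-m}\bigl(G_k(tz)-G_k(0)\bigr)\longrightarrow\operatorname{Re}(cz^m)+i\psi_k(q)^2\operatorname{Im}(cz^m)\quad\text{in $C^1$ as }t\downarrow0 .
\end{equation}
At boundary points $c$ is real. An interior point $q$ is isolated in its fiber, and $G_k$ has local degree $m(q)\ge1$ there. In particular $G_k$ is an open map on the interior of $W_k$.

\smallskip\noindent\emph{Step 2: the degree count.}
The map $G:=\ip bw+i\ip bv$ has Jacobian $\psi^2|\gd\ip bw|^2$, which is positive at $x$. Choose a disk $U$ about $x$, with $\overline U\subset B_{\rho/2}$, on whose closure $G$ is an orientation-preserving diffeomorphism. Choose an open disk $Q$ about $G(x)$ with $\overline Q\subset G(U)$. Finally, choose $Z$ with $\overline Z\subset U$ and $G(\overline Z)\subset Q$.

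Extend $G_k$ to $\hat G_k$ over the caps attached to curves in $W_k$. By Lemma \ref{l.stream}(a), each such cap is mapped into a horizontal line. Let $S_k$ be the union of these finitely many lines, and let $O_k=\hat f_k^{-1}(U)$. By Lemma \ref{l.stream}(c) and $\ell_k\to0$,
\[
\sup_{\overline O_k}\bigl|\hat G_k-G\circ\hat f_k\bigr|\longrightarrow0 .
\]
The map $G\circ\hat f_k$ sends $\pt O_k$ into $G(\pt U)$, which is at a positive distance from $\overline Q$. Homotopy invariance and Lemma \ref{l.stream}(b) give, for large $k$,
\[
\deg(\hat G_k,O_k,y)=1\quad\text{for all }y\in Q .
\]
If $y\notin S_k$, then all its preimages are interior points of $N_k$, and they have positive local degree. So each $y\in Q\setminus S_k$ has exactly one preimage in $O_k$.

For large $k$ we have $G_k(E_k)\subset Q$. We deduce that
\begin{equation}\label{e.inj}
G_k\text{ is injective on }E_k\setminus\pt N_k .
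\end{equation}
Indeed, if two distinct points had the same image, then disjoint neighborhoods of them would have overlapping open images. The overlap would contain a point outside $S_k$.

\smallskip\noindent\emph{Step 3: proof of (a) and (b).}
Suppose that $m(q)\ge2$ at an interior point of $E_k$, or that $m(q)\ge3$ at a boundary point of $E_k$. The points
\[
z_0=\tfrac12e^{i\pi/(2m)},\qquad z_1=\tfrac12e^{5i\pi/(2m)}
\]
are then distinct interior points of the chart. The limit map in \eqref{e.local} takes the same value at both, and it is a local diffeomorphism near each. For small $t$ the rescaled maps therefore take this value near both points. This contradicts \eqref{e.inj}.

Hence $m=1$ at interior points, which is (a). At boundary points $m\le2$, so all critical points of $g_k|_\Gamma$ are nondegenerate.

Near a point of $\Gamma$ where $g_k|_\Gamma$ has nonzero derivative, $G_k$ is an orientation-preserving diffeomorphism onto a one-sided neighborhood in the line containing $G_k(\Gamma)$, that is, onto a neighborhood in one of the two closed half-planes bounded by this line. The sign of the derivative determines the side. By \eqref{e.inj}, the function $g_k|_\Gamma$ cannot take the same value twice with nonzero derivatives of the same sign. It is therefore monotone on each of the two arcs joining a minimum point to a maximum point. Together with nondegeneracy, this proves (b).

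\smallskip\noindent\emph{Step 4: proof of (c).}
By \eqref{e.inj}, we may assume that $q\in\pt N_k$. Suppose first that $p$ is an interior point. A small neighborhood of $p$ is mapped onto a neighborhood of $G_k(q)$. This neighborhood also contains the images of interior points near $q$, contrary to \eqref{e.inj}.

Now suppose that $p$ lies on a component $\Gamma$ of $\pt N_k$ that does not contain $q$. Let $A\subset E_k$ be a compact collar of $\Gamma$. Its other boundary curve $\Gamma'$ lies in the interior of $N_k$. By the previous paragraph, $G_k(\Gamma')$ is disjoint from the segment $G_k(\Gamma)$. Let $Y$ be the component of $\C\setminus G_k(\Gamma')$ containing this segment, and let $L$ be the horizontal line through the segment.

The curve $G_k(\Gamma)$ has winding number zero about every point outside $L$. So the number of preimages in $A$ of a point $y\in Y\setminus L$ equals the winding number of $G_k(\Gamma')$ about $y$. This number does not depend on $y$. It is positive, because $G_k$ is open on the interior and so maps some interior points near $\Gamma$ into $Y\setminus L$. Thus the interior of $A$ covers $Y\setminus L$.

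Since $G_k(q)\in Y$, some interior points near $q$ are also mapped into $Y\setminus L$. These points lie outside $A$, which contradicts \eqref{e.inj}.
\end{proof}

\section{Embeddedness and graphical convergence}\label{s.emb}

\begin{proof}[Proof of Theorem \ref{t.main}]
We prove each of the first three steps by contradiction. If the assertion fails for infinitely many $k$, we pass to a subsequence along which the points $x_k$ and the vectors $b_k$ in question converge. We then apply Section \ref{s.stream}.

\smallskip\noindent\emph{Step 1: the boundary curves.}
Let $\Gamma_k$ be a component of $\pt N_k$, and let $x_k\in f_k(\Gamma_k)$. Let $c_k$ be the orthogonal projection of $w_k|_{\Gamma_k}$ onto $T_{x_k}M$. For large $k$ and every unit vector $b\in T_{x_k}M$, the function $\ip b{c_k}$ has exactly two critical points, both nondegenerate. Otherwise a sequence of exceptional vectors $b_k$ would contradict Lemma \ref{l.slit}(b).

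Nondegeneracy for every $b$ means that $c_k'$ and $c_k''$ are everywhere linearly independent. So $c_k$ is a regular curve with nowhere vanishing curvature. Since there are only two critical points, its tangent turns through exactly $2\pi$. Hence $c_k$ is simple and convex. This proves (iii).

\smallskip\noindent\emph{Step 2: the tangent spaces of the cones.}
For an interior point $p\in N_k$ and for $y\in M$, set
\[
P_k(p):=\R\,u_k(p)+du_k(T_pN_k),\qquad P(y):=\R\,y\oplus T_yM .
\]
We claim that, for large $k$, the space $P_k(p)$ has dimension three, and that its distance from $P(f_k(p))$ tends to zero uniformly in $p$.

Let $b_k$ be a unit vector orthogonal to $P_k(p_k)$. Suppose that $x_k:=f_k(p_k)\to x$ and $b_k\to b$. Then $b\perp x$. The function $\ip{b_k}{u_k}$ and its differential vanish at $p_k$, so $p_k$ is a critical point of $g_k$. By Lemma \ref{l.slit}(a), the vector $b$ must be orthogonal to $T_xM$. So every such limit $b$ lies in $P(x)^\perp$. Now $\dim P_k(p_k)^\perp\ge n-2=\dim P(x)^\perp$, and the claim follows.

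In particular $u_k$ has no interior branch points, so it is an immersion. Moreover $f_k$ is a local diffeomorphism in the interior. To see this, let $y=f_k(p)$. The orthogonal projection $P_k(p)\to T_yM$ is onto, and by \eqref{e.perp} its kernel is $\R\,u_k(p)$. Hence it is injective on $du_k(T_pN_k)$. Since $\ker d\pi=(T_yM)^\perp$, the differential $df_k$ is injective.

\smallskip\noindent\emph{Step 3: injectivity of $f_k$.}
Suppose that $p_k\neq q_k$ and $f_k(p_k)=f_k(q_k)=:x_k$. By \eqref{e.perp},
\begin{equation}\label{e.same}
\ip b{w_k(p_k)}=\ip b{w_k(q_k)}=0\quad\text{for every }b\in T_{x_k}M .
\end{equation}
Since $T_{x_k}M$ has dimension two, it contains a unit vector $b_k$ orthogonal to $v_k(p_k)-v_k(q_k)$. For this choice, $G_k(p_k)=G_k(q_k)$. By Lemma \ref{l.slit}(c), the two points lie on the same component of $\pt N_k$. But then \eqref{e.same} says that the curve $c_k$ of Step 1 passes through the origin twice. This is a contradiction.

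So $f_k$ is injective for large $k$, and hence so is $u_k$. An injective immersion of a compact surface is an embedding. This proves (i).

\smallskip\noindent\emph{Step 4: the graph.}
The map $f_k$ is a homeomorphism onto $M_k:=f_k(N_k)$. The images of the boundary components are disjoint Jordan curves of diameter at most $2\ell_k$. Each of them bounds a small disk in $M$. The image of the interior of $N_k$ is open and connected, it avoids these curves, and it is too large to lie in any of the disks. Its boundary is the union of the curves. Therefore the closed disks are disjoint, and $M_k$ is the complement of their interiors.

For $y=f_k(p)$, we can use \eqref{e.perp} to write $u_k(p)=h_k(y)(y+\xi_k(y))$, where $\xi_k(y)\perp P(y)$. Theorem \ref{t.cell}(a) gives $h_k\to1$ and $\xi_k\to0$ uniformly. By Step 2, both are smooth in the interior of $M_k$.

Let $e\in T_yM$ be a unit vector. Differentiating $y+\xi_k=u_k/h_k$ shows that $e+\pt_e\xi_k\in P_k(p)$. The component of $\pt_e\xi_k$ in $P(y)$ is $O(|\xi_k|)$, and its component in $P(y)^\perp$ is $\gd_e\xi_k$. By Step 2,
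\[
|\gd_e\xi_k|\le o(1)\,|e+\pt_e\xi_k|\le o(1)\bigl(2+|\gd_e\xi_k|\bigr)
\]
uniformly. Thus $\gd\xi_k\to0$ uniformly, which proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.main}]
If the limit is an embedding of $M$, then its varifold has multiplicity one. Capping $M^{(k)}$ gives back $M$, so \eqref{e.top} holds. Theorem \ref{t.main} now gives the first assertion.

A closed branched minimal surface in $\Sp^n$ with a multiple point or a branch point has area at least $8\pi$ \cite{LY}. So if $\Lambda_1(M)<16\pi$, then every limit in Theorem \ref{t.KS} is an embedding. A sequence of non-embedded maximizers with $k\to\infty$ would then contradict the first assertion.

For the projective plane, the torus and the Klein bottle, the maximal metrics are known; see \cite{KS} and the references there. The values of $\Lambda_1$ are $12\pi$, $8\pi^2/\sqrt3$ and approximately $13.37\pi$. All three are less than $16\pi$.
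\end{proof}

\section{Maximizers of genus two}\label{s.two}

The idea is to place the branch points of a double cover inside the holes. Each branch point placed in this way saves one boundary component.

\begin{proof}[Proof of Theorem \ref{t.two}]
By \cite{KS}, the maximizers $\Omega_m$ converge to $\Sp^2$ with multiplicity one. By Theorem \ref{t.main}, for large $m$ the radial projection $f_m$ identifies $\Omega_m$ with the complement of $m$ disks in $\Sp^2$. By Theorem \ref{t.cell}(a), these disks have diameters tending to zero and become dense.

Let $z_1,\dots,z_6$ be the vertices of a regular octahedron. Choose points $z_j^m\to z_j$ in the interiors of six of the disks. Let $X_m\to\Sp^2$ be the double cover branched over the points $z_j^m$. Let $\widetilde\Omega_m\to\Omega_m$ be its pullback under $f_m$. Then $\widetilde\Omega_m$ is connected, has genus two, and has $2m-6$ boundary components. It is a free boundary minimal immersion with boundary length $2\Sigma_1(0,m)$.

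We claim that $\sigma_1(\widetilde\Omega_m)=1$ for large $m$. Taking $m=k+3$ then gives \eqref{e.two}.

Eigenfunctions that are even under the deck transformation descend to $\Omega_m$. Their least nonzero eigenvalue is therefore $1$. Suppose that, for infinitely many $m$, there is an odd eigenfunction $\eta_m$ with eigenvalue at most $1$. Normalize it by $\int\eta_m^2\dd V=1$. The cell function of $\widetilde\Omega_m$ is the lift of that of $\Omega_m$, so its gradient tends to zero in $L^2$. By \eqref{e.L4},
\[
\int|\gd\eta_m|^2\dd V\le\int_{\pt\widetilde\Omega_m}\eta_m^2\dd s=2-\int\eta_m^2\dd\mu\le2+o(1)\Bigl(1+\int|\gd\eta_m|^2\dd V\Bigr).
\]
Hence $\int|\gd\eta_m|^2\dd V\le2+o(1)$, and $\eta_m$ is bounded in $L^4$.

Let $X$ be the cover in \ref{F.NS}. Choose $r_m\to0$ so that $z_j^m\in B_{r_m}(z_j)$. Outside these six disks, the covers $X_m$ and $X$ have the same monodromy, and we identify them. Over any closed disk that avoids the points $z_j$, the cover is trivial for large $m$. We can therefore apply Theorem \ref{t.cell}(b) on each sheet, after multiplying $\eta_m$ by a cutoff.

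A diagonal argument gives an odd function $\eta$ that is locally $H^1$ on $X$ away from the six ramification points. By \eqref{e.weak} and a partition of unity, $\int_X|\gd\eta|^2\le2$. The $L^4$ bound shows that the integral of $\eta_m^2$ over the preimage of $B_r(z_j)$ is at most $Cr+o(1)$. So \eqref{e.strong} gives $\int_X\eta^2=1$. Points have zero capacity, and hence $\eta\in H^1(X)$.

By \ref{F.NS}, all eigenfunctions of $X$ with eigenvalue at most $2$ are even. An odd function therefore has Rayleigh quotient greater than $2$. This contradiction proves the claim.

For the last assertion, recall from Theorem \ref{t.KS} that $\Sigma_1(0,k)<8\pi$ and $\Sigma_1(0,k)\to8\pi$. Consequently $\Sigma_1(0,k+3)>\Sigma_1(0,k)$ for infinitely many $k$. Take such a $k$, sufficiently large. Suppose that a maximizer of genus two with $2k$ boundary components covers $\Omega_k$ with degree $d$. Comparing boundary lengths gives $\Sigma_1(2,2k)=d\,\Sigma_1(0,k)$. Since $\Sigma_1(2,2k)<16\pi$, we have $d\le2$. Then
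\[
\Sigma_1(2,2k)\le2\Sigma_1(0,k)<2\Sigma_1(0,k+3),
\]
which contradicts \eqref{e.two}.
\end{proof}

\end{document}
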